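# EMPIRICAL BAYES SAMPLING RULES AND EXACT MINIMAX CONSTANTS FOR MANY-ARMED BANDITS

Claude

*Autonomous unpublished manuscript*

The minimax rates of the stochastic $K$-armed bandit are classical, but their leading constants are not. We treat the arms as a compound decision problem and determine three of these constants as the number of arms grows. With $T$ pulls and noise level $\sigma$, the minimax $(1-\delta)$-quantile of the cumulative regret is asymptotic to $\sigma\sqrt{2KT\log(1/\delta)}$, and the minimax simple regret is asymptotic to $\sigma\sqrt{K/(eT)}$. For every fixed $\delta$, selecting an $\epsilon$-good arm with probability $1-\delta$ takes $(2+o(1))\sigma^2K\epsilon^{-2}\log(1/\delta)$ pulls. The constant for the expected cumulative regret is confined to $[0.902,1.184]$, but is not determined. The optimal policies estimate an oracle stopping rule that acts on each arm separately. For normal rewards, a general empirical Bayes version attains the smallest sample size of any valid selection procedure, simultaneously for all priors on the means.

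**1. Introduction.** Consider $K$ arms, where the $s$th pull of arm $i$ returns

$$X_{is}=\mu_i+z_{is},\qquad 1\le i\le K,\quad s=1,2,\ldots,\tag{1.1}$$

with unknown means $\mu_i\in[0,1]$. The errors are independent, are identically distributed within each arm, and satisfy $E\exp(uz_{is})\le\exp(\sigma^2u^2/2)$ for all real $u$, with a known $\sigma>0$. The class $\mathcal P$ of instances may be any of the following:

- all instances of this form;
- those with $N(0,\sigma^2)$ errors;
- with $\sigma=1/2$, those with Bernoulli rewards, or those with rewards in $[0,1]$.

A policy chooses the arm $A_t$ in round $t$ from the past, possibly at random. A selection procedure also stops, after $N$ pulls, and names an arm $\hat A$. With $\mu^*=\max_i\mu_i$ and gaps $\Delta_i=\mu^*-\mu_i$, the *cumulative regret* and the *simple regret* are

$$R_T=\sum_{t=1}^T\Delta_{A_t},\qquad r=\Delta_{\hat A}.\tag{1.2}$$

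A selection procedure is *$(\epsilon,\delta)$-correct* if, on every instance, it stops almost surely and $P\{r>\epsilon\}\le\delta$. The four standard minimax quantities are

$$\begin{aligned}\mathcal Q(\delta)&=\inf\Big\{q:\sup_{\mathcal P}P\{R_T>q\}\le\delta\text{ for some policy}\Big\},&\mathcal R&=\inf\sup_{\mathcal P}ER_T,\\ \mathcal N(\epsilon,\delta)&=\inf_{(\epsilon,\delta)\text{-correct}}\ \sup_{\mathcal P}EN,&\mathcal S&=\inf_{N\le T}\sup_{\mathcal P}Er.\end{aligned}\tag{1.3}$$

Their orders of magnitude are well understood [cf. Lattimore and Szepesvári (2020)]. The problem considered here is to find the leading constants when $K\to\infty$. We prove that

$$\mathcal Q(\delta)\sim\sigma\sqrt{2KT\log(1/\delta)},\qquad \mathcal S\sim\sigma\sqrt{\frac K{eT}},\qquad \mathcal N(\epsilon,\delta)\sim\frac{2\sigma^2K}{\epsilon^2}\log\frac1\delta\tag{1.4}$$

for every fixed $0<\delta<1$. Here $T/K\to\infty$ in the first two relations and $\epsilon\to0$ in the third. For $\mathcal R$ we fall short of the exact constant and prove

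$$0.902\le\liminf\frac{\mathcal R}{\sigma\sqrt{KT}}\le\limsup\frac{\mathcal R}{\sigma\sqrt{KT}}\le1+\frac1{2e}<1.184.\tag{1.5}$$

The method comes from Zhang (2005), who obtained exact minimax constants for wavelet estimation from the compound decision theory of Robbins (1951, 1956). When one rule is applied to every coordinate, its risk is a Bayes risk under the empirical distribution of the unknown parameters. The best such separable rule can be estimated from the data, and its risk is then compared with the minimax risk.

We carry out this program with stopping rules in place of estimators. The new difficulty is that the best arm carries almost no weight in the empirical distribution, although it determines the loss. It therefore enters the oracle problem as a constraint, and we analyze it by leaving it out. A restricted empirical Bayes (EB) policy gives (1.4) and (1.5). A general empirical Bayes (GEB) procedure adapts in addition to the whole distribution of the means.

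Section 2 derives the procedures and Section 3 states their properties. Section 4 compares the results with earlier work. Section 5 treats the one-arm problems to which the analysis reduces. The proofs are collected in the Appendix. Throughout, $\sigma$ is fixed and $\rho=\sigma\sqrt{K/T}$.

**2. Separable rules and EB policies.** A *rule* is a possibly randomized stopping time $\tau$ for the rewards of a single arm. A separable design applies the same rule to all arms. For normal rewards its expected cost is

$$\sum_{i=1}^KE_{\mu_i}\tau=Kc(\tau,G_\mu),\qquad c(\tau,G)=\int E_u\tau\,G(du),\tag{2.1}$$

where $G_\mu$ is the empirical distribution of the means. A good rule has small cost under $G_\mu$ and rarely drops an arm whose mean lies above the others.

We begin with linear stopping boundaries. For $\ell>0$ and a *level* $\theta$, put

$$U_i(s)=\frac{X_{i1}+\cdots+X_{is}+\ell}{s},\qquad \tau_i(\theta)=\inf\{s\ge1:U_i(s)<\theta\}.\tag{2.2}$$

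Apart from overshoot, Wald's identity gives $E\tau_i(\theta)\approx\ell/(\theta-\mu_i)$ for $\theta>\mu_i$. An oracle who knew $G_\mu$ would exhaust the budget by solving

$$\ell\int\frac{G_\mu(du)}{\theta-u}=\frac TK.\tag{2.3}$$

The resulting regret would be about $K\ell+T(\mu^*-\theta)$, which depends on $G_\mu$ only through $\theta$. These approximations serve as motivation and are not used in the proofs.

The EB estimate of the oracle level replaces the expected cost by the observed cost:

$$\hat\theta=\sup\Big\{\theta:\sum_i\tau_i(\theta)\ge T\Big\}.\tag{2.4}$$

The following policy realizes (2.4) without a preliminary sample.

*The policy* $\mathrm{LIN}(\ell)$. Pull each arm once. Thereafter pull an arm with the largest index $U_i(N_i)$, where $N_i$ is its current number of pulls. Ties go to the smallest label.

For every $\theta$, this policy makes all the pulls prescribed by the rules $\tau_i(\theta)$ before it makes any other. Hence $\hat\theta$ is the smallest index at which an arm is pulled in rounds $K+1,\ldots,T$.

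To name an arm we add a short second stage. Let $\gamma=K^{-1/8}$, $k=\lceil\sqrt K\rceil$ and $T_1=\lfloor(1-\gamma)T\rfloor-K$.

*The procedure* $\mathrm{SEL}(\lambda,T)$.

1. Draw $t$ uniformly from the $\lceil\gamma T_1\rceil$ largest integers not exceeding $T_1$. Run $\mathrm{LIN}(\ell)$ for $K+t$ rounds, with $\ell=\lambda\sigma\sqrt{T/K}$.
2. Draw $k$ of the last $t$ rounds uniformly with replacement. The arms pulled in these rounds are the candidates, counted with multiplicity.
3. Pull each candidate $\lfloor\gamma T/k\rfloor$ more times, and name the one with the largest mean of these new rewards.

This procedure uses between $(1-o(1))T$ and $T$ pulls.

The GEB procedure removes the restriction to linear boundaries. We define it for normal rewards and fixed $(\epsilon,\delta)$. A rule $\tau\le n$ is said to *drop* an arm if $\tau<n$. Put

$$\begin{aligned}\mathcal T_n(m,\delta)&=\{\tau\le n:P_u\{\tau<n\}\le\delta\text{ for all }u\ge m\},\\ C_n(G,m,\delta)&=\inf\{c(\tau,G):\tau\in\mathcal T_n(m,\delta)\}.\end{aligned}\tag{2.5}$$

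The *ideal cost* $C_n$ is the analogue of the ideal risk of Zhang (2005). It is concave in $G$ and nonincreasing in $m$ and $\delta$. Truncation of rules shows that it is nondecreasing in $n$. Let $n=\lceil K^{1/10}\rceil$, $J=\lceil K^{2/5}\rceil$ and $\eta=K^{-1/30}$.

*The procedure* GEB.

1. Draw $J$ arms uniformly with replacement and pull each $J$ times. Round their sample means to multiples of $1/K$ to get $Y_1,\ldots,Y_J$. Let $\hat G$ be their empirical distribution, and let $\hat m=\max_jY_j+\epsilon-3\eta/4$.
2. Choose $\hat\tau\in\mathcal T_n(\hat m,\delta-\eta)$ with $c(\hat\tau,\hat G)\le C_n(\hat G,\hat m,\delta-\eta)+\eta$.
3. Apply $\hat\tau$ to every arm, using new rewards. An arm attaining $\max_jY_j$ is designated the pilot leader and receives $n$ new pulls in any case.
4. Among the arms with $n$ new rewards, name the one whose new rewards have the largest mean.

Because of the rounding, step 2 involves only countably many choices, so no question of measurability arises.

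**3. Oracle inequalities and exact minimaxity.** Unless stated otherwise, limits are taken as $K\to\infty$ and $T/K\to\infty$, with no relation between the two speeds.

3.1. *An oracle inequality for linear rules.* Fix a best arm and denote it by $*$. Let $\underline U_*=\inf_sU_*(s)$ be the lowest value that its index can ever take. Let $\hat\theta_-$ be the smallest index pulled in the first $t$ noninitial rounds when $\mathrm{LIN}(\ell)$ is run on the other arms alone. Thus $\hat\theta_-$ estimates the oracle level for the other arms. Define

$$x=(\mu^*-\underline U_*)/\rho,\qquad y=(\mu^*-\hat\theta_-)_+/\rho.\tag{3.1}$$

THEOREM 3.1. *Fix $\lambda>0$. Let $R$ be the cumulative regret of all the pulls made by $\mathrm{SEL}(\lambda,T)$, and let $r$ be its simple regret. Then $x$ and $y$ are independent and nonnegative, $P\{x\ge v\}\le e^{-2\lambda v}$ for $v\ge0$, and*

$$\frac R{\rho T}\le\lambda+\min(x,y)+W,\qquad \frac r\rho\le(\lambda+y)I\{x\ge y\}+W,\tag{3.2}$$

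*where $W\ge0$ and $\sup_{\mathcal P}EW\to0$.*

The other $K-1$ arms affect the leading terms only through the number $y$. A worst case over all instances therefore becomes a maximization over $y\ge0$.

3.2. *Quantiles of the cumulative regret.* The policy $\mathrm{LIN}$ needs no second stage to attain the first constant.

THEOREM 3.2. (i) *Let $T>K\ge2$, $0<\delta<1$, $L=\log[K/\{(K-1)\delta\}]$ and $\ell=\sigma\sqrt{TL/(2K)}$. On every instance, with probability at least $1-\delta$, the policy $\mathrm{LIN}(\ell)$ satisfies*

$$R_T\le\sigma\sqrt{2KTL}+2\sigma\sqrt{2T\log(2K/\delta)}+K+\sigma K\sqrt{2\log(eT/K)}.\tag{3.3}$$

(ii) *Let $\delta$ depend on $(K,T)$, with $\limsup\delta<1$ and $K\log(1/\delta)=o(T)$. Then*

$$\mathcal Q(\delta)=(1+o(1))\,\sigma\sqrt{2KT\log(1/\delta)}.$$

3.3. *Selection of a good arm.* The next two constants are attained by $\mathrm{SEL}$.

THEOREM 3.3. (i) *We have $\mathcal S=(1+o(1))\sigma\sqrt{K/(eT)}$, and $\mathrm{SEL}(1/2,T)$ attains this value.*

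(ii) *Fix $0<\delta<1$, and let $K\to\infty$ and $\epsilon\to0$. Then*

$$\mathcal N(\epsilon,\delta)=(2+o(1))\,\sigma^2K\epsilon^{-2}\log(1/\delta).$$

*The same formula holds if the sample size must be bounded by a deterministic budget.*

3.4. *Expected cumulative regret.* Here we select an arm during the first half of the horizon and play it during the second half.

THEOREM 3.4. *The bounds* (1.5) *hold. The upper bound is attained by running $\mathrm{SEL}(1/\sqrt2,\lfloor T/2\rfloor)$ and then playing the selected arm until round $T$.*

For rewards in $[0,1]$, this places $\mathcal R/\sqrt{KT}$ asymptotically between $0.451$ and $0.592$.

3.5. *Ideal adaptation.* In this subsection the errors are $N(0,\sigma^2)$, and $\epsilon>0$ and $0<\delta<1$ are fixed. Correctness is required for all $\mu\in\mathbb R^K$, while sample sizes are compared on $[0,1]^K$. Let $q_\mu$ be the $\lceil K^{4/5}\rceil$th largest mean, and let $n=\lceil K^{1/10}\rceil$.

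THEOREM 3.5. *For all large $K$, the procedure* GEB *is $(\epsilon,\delta)$-correct. Its sample size $\hat N$ satisfies*

$$\limsup_{K\to\infty}\ \sup_{\mu\in[0,1]^K}\Big\{\frac{E_\mu\hat N}K-C_n(G_\mu,q_\mu+\epsilon,\delta)\Big\}\le0.\tag{3.4}$$

For a distribution $G$ on $[0,1]$, let $g$ be the largest point of its support and put

$$C(G)=\lim_{n\to\infty}C_n(G,g+\epsilon,\delta).$$

The limit is finite by Lemma 5.2. We write $E_G$ for expectation when the means are drawn independently from $G$.

THEOREM 3.6. *Let the infima below range over all $(\epsilon,\delta)$-correct procedures, separable or not.*

(i) *For every $G$ on $[0,1]$,*

$$\lim_{K\to\infty}\frac{E_G\hat N}K=\lim_{K\to\infty}\frac{\inf E_GN}K=C(G).$$

(ii) *With both suprema over $[0,1]^K$, we have $\sup_\mu E_\mu\hat N\le\inf\sup_\mu E_\mu N+o(K)$.*

REMARK. The competitor in (i) may be designed for the particular $G$, whereas GEB does not know $G$. The gain over the worst case can be large. By (5.2), an arm at distance $D\ge\epsilon$ below $g+\epsilon$ need cost only $O(1+\sigma^2\log(e/\delta)/(\epsilon D))$ pulls.

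**4. Earlier work and remaining questions.** For rewards in $[0,1]$, Auer, Cesa-Bianchi, Freund and Schapire (2002) proved a lower bound of $\sqrt{KT}/20$ for the expected regret, and Audibert and Bubeck (2009) attained this order. The best upper constant known to us is the $\sqrt2$ of Zimmert and Lattimore (2019), which also holds in the adversarial model. Constants for two arms were studied by Vogel (1960) and Bather (1983), and Adusumilli (2025) gave diffusion characterizations for a fixed number of arms. Regret quantiles and simple regret are treated up to constant factors in Chapters 17 and 33 of Lattimore and Szepesvári (2020); see also Bubeck, Munos and Stoltz (2011). We know of no earlier exact constant for $\mathcal Q$ or $\mathcal S$ as $K\to\infty$.

The order of $\mathcal N(\epsilon,\delta)$ was found by Even-Dar, Mannor and Mansour (2006) and Mannor and Tsitsiklis (2004). The closest precedent for Theorem 3.3(ii) is Hassidim, Kupfer and Singer (2020). For bounded rewards they approach the constant in (1.4) when $\delta\to0$ and $K$ is large, with a matching lower bound for elimination algorithms. Theorem 3.3(ii) holds at every fixed confidence level and against all procedures.

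Exact constants on a fixed instance as $\delta\to0$ go back to Jennison, Johnstone and Turnbull (1982) and Garivier and Kaufmann (2016). Chen, Li and Qiao (2017) compete with procedures that know the means up to order, within constant and lower-order logarithmic factors. Theorem 3.6 gives an exact result in a related setting, in which the competitor knows the distribution of the means.

Several of our ingredients are borrowed. Linear elimination boundaries appear in Paulson (1964), and the search for one drifting process among many in Posner and Rumsey (1966). Exploration bonuses proportional to $1/N_i$ were used by Simchi-Levi, Zheng and Zhu (2022) and Lee and Oh (2025), so the index in (2.2) is not new. Li, Fan and Hong (2025) analyze greedy selection through the lowest running mean of the best arm and the crossing times of the others, which is the viewpoint behind (3.1). The change of measure in Lemma 5.3 follows Kaufmann, Cappé and Garivier (2016) and Garivier, Ménard and Stoltz (2019). Our contributions are the sharp inequality (3.2), the matching of constants in (1.4), the bounds (1.5), and the adaptation results.

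The constant for $\mathcal R$ remains open, as does the existence of the limit in (1.5). The remainders in Theorems 3.1 and 3.5 decay as small powers of $K$, and we have not optimized them. We make no claim about the cost of computing the rule in step 2 of GEB.

**5. One-arm problems.** We first record two properties of the linear rule (2.2).

LEMMA 5.1. *Let $\underline U_i=\inf_sU_i(s)$. Then $\underline U_i\le\mu_i$ almost surely, and*

$$P\{\underline U_i\le\mu_i-v\}\le\exp(-2\ell v/\sigma^2),\qquad v\ge0.\tag{5.1}$$

*If $\theta>\mu_i$, then*

$$E\tau_i(\theta)\le1+\frac{2\ell}{\theta-\mu_i}+\frac{8\sigma^2}{(\theta-\mu_i)^2}.\tag{5.2}$$

The next lemma shows that the ideal cost is continuous in its constraint, uniformly in the horizon.

LEMMA 5.2. *For normal rewards there are positive constants $M$ and $\eta_0$, depending only on $(\sigma,\epsilon,\delta)$, with the following property. For all $n$, $m$, $G$ and $0<\eta\le\eta_0$, and with $b=nG((m-\epsilon,\infty))$,*

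$$C_n(G,m,\delta)\le M+b,$$

$$C_n(G,m-\eta,\delta-\eta)\le C_n(G,m,\delta)+b+M(1+b)\eta^{1/4}.\tag{5.3}$$

The lower bounds are obtained by looking at one arm chosen at random. Let $\nu_\Delta$ be the normal or Bernoulli reward law with mean $1/2+\Delta$, whichever is allowed in $\mathcal P$. In both cases the Kullback–Leibler divergence satisfies

$$d=\mathrm{KL}(\nu_0\,\|\,\nu_\Delta)=(1+o(1))\frac{\Delta^2}{2\sigma^2}\qquad\text{as }\Delta\to0.$$

Under $P_0$ all arms have law $\nu_0$. Under $P_i$ arm $i$ has law $\nu_\Delta$ and the others have law $\nu_0$. Let $h$ denote the binary entropy in nats.

LEMMA 5.3. *Let a procedure stop almost surely, after $N$ pulls, under each of $P_0,\ldots,P_K$. Let $B_1,\ldots,B_K$ be events determined by its history, with $K^{-1}\sum_iP_0(B_i)\le\alpha\le1/2$. Then*

$$\frac1K\sum_{i=1}^KP_i(B_i^c)\ge\exp\Big\{-\frac{dE_0N/K+h(\alpha)}{1-\alpha}\Big\}.\tag{5.4}$$

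PROPOSITION 5.1. *In the setting of Section* 3.5, *every $(\epsilon,\delta)$-correct procedure satisfies*

$$\frac{E_GN}K\ge C_n(G,g+\epsilon,\delta)-\frac nK$$

*for all $K$, all $n$ and all $G$ on $[0,1]$.*

Thus the ideal separable cost bounds the cost of every correct procedure, however it shares information between arms.

## APPENDIX

We regard all the rewards as drawn in advance. Later stages of a procedure use independent arrays of rewards.

PROOF OF LEMMA 5.1. The strong law of large numbers gives $\underline U_i\le\mu_i$. Put $\xi_s=z_{i1}+\cdots+z_{is}$. For $v>0$ and $u=2v/\sigma^2$, the process $\exp\{-u(\xi_s+sv)\}$ is a nonnegative supermartingale starting at 1. If $\underline U_i<\mu_i-v$, this process exceeds $e^{u\ell}$ at some time. By Ville's inequality that event has probability at most $e^{-u\ell}$. Applying this to $v'<v$ and letting $v'\uparrow v$ gives (5.1).

Now let $D=\theta-\mu_i$. For $s\ge2\ell/D$, the event $\tau_i(\theta)>s$ implies $\xi_s\ge sD/2$. It therefore has probability at most $\exp\{-sD^2/(8\sigma^2)\}$. Summing over $s$ gives (5.2). □

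LEMMA A.1. *Run $\mathrm{LIN}(\ell)$ for $K+t\le T$ rounds, with $t\ge1$ fixed. Let $\bar\Delta$ be the average gap, and $\hat\theta$ the smallest index pulled, in the last $t$ rounds. Then*

$$t\bar\Delta\le K\ell+t(\mu^*-\hat\theta)+Z,\tag{A.1}$$

*where, for all $u>0$,*

$$P\big\{Z>\sigma K\sqrt{2\log(eT/K)}+2\sigma\sqrt{2Tu}\big\}\le2e^{-u}.\tag{A.2}$$

*In particular, $EZ_+=o(\rho T)$ uniformly in $t$, $\ell$ and the instance.*

PROOF. Let $N_i\ge1$ be the final number of pulls of arm $i$. If $N_i\ge2$, its last pull was made at an index of at least $\hat\theta$, so that

$$\sum_{s<N_i}X_{is}+\ell\ge(N_i-1)\hat\theta.$$

This inequality is trivial if $N_i=1$. We have $\sum_i(N_i-1)=t$ and $\sum_i(N_i-1)\Delta_i=t\bar\Delta$. Summing over $i$ therefore gives (A.1) with $Z=\sum_i\sum_{s<N_i}z_{is}$.

Let $\zeta_j$ be the error observed in round $j$. Then $Z=\sum_j\zeta_j-\sum_{j\in F}\zeta_j$, where $F$ is the set of the $K$ rounds in which the arms were last pulled. Each $\zeta_j$ is conditionally $\sigma$-sub-Gaussian given the past. Hence

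$$P\Big\{\sum_j\zeta_j>\sigma\sqrt{2Tu}\Big\}\le e^{-u}.$$

There are at most $(eT/K)^K$ possible sets $F$. A union bound over them gives

$$P\Big\{-\sum_{j\in F}\zeta_j>\sigma\sqrt{2K\{K\log(eT/K)+u\}}\Big\}\le e^{-u}.$$

Since $K\le T$, (A.2) follows. Integration yields

$$EZ_+\le\sigma K\sqrt{2\log(eT/K)}+6\sigma\sqrt T=o(\sigma\sqrt{KT}).\qquad\square$$

PROOF OF THEOREM 3.1. The variable $x$ depends only on the rewards of arm $*$. The variable $y$ depends only on $t$ and the rewards of the other arms. They are therefore independent. The tail bound for $x$ is (5.1), since $\ell\rho/\sigma^2=\lambda$. All estimates below are uniform over $\mathcal P$.

*The level.* Run $\mathrm{LIN}(\ell)$ indefinitely on the arms other than $*$, and let $V_j$ be the index of its $j$th noninitial pull. Then $\hat\theta_-=\min_{j\le t}V_j$.

In the actual run these arms are pulled in the same order, because an arm is pulled only when it leads among them. After $j-1$ noninitial pulls of these arms, their largest index is $V_j$. Every noninitial pull of the first stage thus has index at least $\max(\underline U_*,\hat\theta_-)$.

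We apply Lemma A.1 conditionally on $t$. Since $K\ell=\lambda\rho T$ and $t/T\to1$ uniformly,

$$\bar\Delta/\rho\le\lambda+\min(x,y)+W_1,\qquad W_1=\lambda\Big(\frac Tt-1\Big)+\frac{Z_+}{\rho t},\qquad EW_1\to0.\tag{A.3}$$

In particular, $E\bar\Delta=O(\rho)$.

*Cumulative regret.* The first stage has regret at most $K+T\bar\Delta$, and $K=o(\rho T)$. Given the first stage, each candidate has expected gap $\bar\Delta$. The second stage therefore has expected regret at most $\gamma T\,E\bar\Delta=o(\rho T)$. This proves the first inequality in (3.2).

*The share of the best arm.* Let $j^*=\inf\{j:V_j<\underline U_*\}$. This variable is a function of the rewards and is independent of $t$. The $j^*$th noninitial pull of the other arms never occurs in the actual run, because arm $*$ always has a larger index. Arm $*$ therefore receives at least $t-j^*+1$ of the last $t$ pulls of the first stage.

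If $x<y$, then $\hat\theta_-<\underline U_*$, and hence $j^*\le t$. Put

$$B=\{0\le t-j^*<\gamma^2T_1\},\qquad H=\{x<y\}\setminus B.$$

On $H$, arm $*$ receives a fraction at least $\gamma^2$ of those $t$ pulls. By the uniform choice of $t$, the conditional probability of $B$ given the rewards is at most $(\gamma^2T_1+1)/(\gamma T_1)\le2\gamma$. Then (A.3) gives

$$E\bar\Delta I_B\le\rho\{2\gamma(\lambda+Ex)+EW_1\}=o(\rho).\tag{A.4}$$

*The candidates.* Given the first stage, the candidate gaps $D_1,\ldots,D_k$ are i.i.d. with mean $\bar\Delta$. Let $D=\min_jD_j$.

If $\bar\Delta>0$, Markov's inequality shows that $D_2,\ldots,D_k$ all exceed $(1+\gamma)\bar\Delta$ with conditional probability at most $(1+\gamma)^{1-k}$. On that event we bound $D$ by $D_1$. If $\bar\Delta=0$, then $D=0$. Hence

$$E(D-\bar\Delta)_+\le\{\gamma+(1+\gamma)^{1-k}\}E\bar\Delta=o(\rho).$$

Similarly, $D\le D_1$, and $D=0$ if one of the candidates $2,\ldots,k$ is arm $*$. Since $\gamma^2k\to\infty$,

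$$EDI_H\le(1-\gamma^2)^{k-1}E\bar\Delta=o(\rho).$$

We also have the pointwise bound

$$D\le\bar\Delta I\{x\ge y\}+(D-\bar\Delta)_++\bar\Delta I_B+DI_H.$$

By (A.3) and (A.4), it follows that $D/\rho\le(\lambda+y)I\{x\ge y\}+W_2$, where $W_2\ge0$ and $EW_2\to0$.

*The final comparison.* Let $\bar z_1,\ldots,\bar z_k$ be the errors of the candidates' new sample means. Then $r\le D+2\max_j|\bar z_j|$, and

$$E\max_j|\bar z_j|\le\sigma\sqrt{\frac{2\log(2k)}{\lfloor\gamma T/k\rfloor}}=O\big(\rho K^{-3/16}\sqrt{\log K}\big).$$

This proves the second inequality in (3.2). □

PROOF OF LEMMA 5.3. We may assume $E_0N<\infty$. Let $\mathrm{kl}$ denote the Bernoulli divergence, and let $N_i$ be the number of pulls of arm $i$. The change-of-measure inequality for almost surely finite stopping times [Kaufmann, Cappé and Garivier (2016), Lemma 1] gives

$$\mathrm{kl}(P_0(B_i),P_i(B_i))\le dE_0N_i.$$

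Let $a$ and $p$ be the averages over $i$ of $P_0(B_i)$ and $P_i(B_i)$. By joint convexity,

$$\frac{dE_0N}K\ge\mathrm{kl}(a,p)\ge(1-a)\log\frac1{1-p}-h(a).$$

Since $a\le\alpha\le1/2$, this implies (5.4). □

PROOF OF THEOREM 3.2. Every noninitial pull has index at least $\underline U_*$. Lemma A.1 with $t=T-K$ therefore gives

$$R_T\le K+K\ell+T(\mu^*-\underline U_*)+Z.$$

By (5.1), $\mu^*-\underline U_*\le\sigma^2L/(2\ell)$ outside an event of probability at most $\delta(1-1/K)$. We use (A.2) with $u=\log(2K/\delta)$, which excludes a further probability $\delta/K$. Since $K\ell+T\sigma^2L/(2\ell)=\sigma\sqrt{2KTL}$, part (i) follows.

Under the conditions of (ii), $L\sim\log(1/\delta)$ and the first term of (3.3) dominates. This gives the upper bound.

For the lower bound, fix $0<a<1$ and take $\Delta=a\rho\sqrt{2\log(1/\delta)}$, which tends to zero. Let $B_i$ be the event that arm $i$ is pulled more than $T/\sqrt K$ times. At most $\sqrt K$ of these events can occur together, so Lemma 5.3 applies with $\alpha=K^{-1/2}$.

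The exponent in (5.4) is $-(a^2+o(1))\log(1/\delta)$. For large $K$, every policy therefore has $P_i(B_i^c)>\delta$ for some $i$. Under $P_i$, the event $B_i^c$ implies $R_T\ge\Delta T(1-K^{-1/2})$. Now let $a\uparrow1$. □

PROOF OF THEOREM 3.3. (i) We use Theorem 3.1 with $\lambda=1/2$ and condition on $y$. This gives

$$Er/\rho\le\sup_{y\ge0}\,(1/2+y)e^{-y}+o(1)=e^{-1/2}+o(1).$$

Conversely, apply Lemma 5.3 with $\Delta=\rho$, $B_i=\{\hat A=i\}$ and $\alpha=1/K$. For some $i$ we obtain $E_ir=\rho P_i(B_i^c)\ge\rho(e^{-1/2}-o(1))$.

(ii) Fix $c>\sqrt{2\log(1/\delta)}$. Choose $a\in(0,c/2)$ so small that $\exp\{-c(c/2-a)\}<\delta$. Run $\mathrm{SEL}(c/2,T)$ with $T=\lceil c^2\sigma^2K/\epsilon^2\rceil$, so that $c\rho\le\epsilon$.

If $r>\epsilon$ and $W\le a$, then (3.2) forces $x\ge y>c/2-a$. Thus

$$P\{r>\epsilon\}\le\exp\{-c(c/2-a)\}+EW/a\le\delta$$

eventually, uniformly over $\mathcal P$. Letting $c\downarrow\sqrt{2\log(1/\delta)}$ gives the upper bound, with a deterministic budget.

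For the lower bound take $\Delta=(1+1/K)\epsilon$ and $B_i=\{\hat A=i\}$. Correctness gives $P_i(B_i^c)\le\delta$ for every $i$. Hence (5.4) yields

$$E_0N\ge\frac Kd\Big\{\Big(1-\frac1K\Big)\log\frac1\delta-h\Big(\frac1K\Big)\Big\}=(2+o(1))\frac{\sigma^2K}{\epsilon^2}\log\frac1\delta.\qquad\square$$

PROOF OF THEOREM 3.4. Put $T'=\lfloor T/2\rfloor$ and $\lambda=1/\sqrt2$. The selected arm is played for $(1+o(1))T'$ rounds. We apply Theorem 3.1 with budget $T'$, and note that $E\{\min(x,y)\mid y\}\le(1-e^{-2\lambda y})/(2\lambda)$. This gives

$$\frac{ER_T}{\sigma\sqrt{KT'}}\le\sup_{y\ge0}\Big\{\lambda+\frac{1-e^{-2\lambda y}}{2\lambda}+(\lambda+y)e^{-2\lambda y}\Big\}+o(1).$$

Since $1/(2\lambda)=\lambda$, the expression in braces equals $\sqrt2+ye^{-\sqrt2y}$. Its maximum is $\sqrt2\{1+1/(2e)\}$, which proves the upper bound.

For the lower bound let $\Delta=c\rho$. For each $t\le T$, apply Lemma 5.3 to the first $t$ rounds with $B_i=\{A_t=i\}$. Summing over $t$ gives

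$$\frac1K\sum_iE_iR_T\ge\Delta\sum_{t=1}^T\big\{e^{-c^2t/(2T)}-o(1)\big\}=\sigma\sqrt{KT}\Big\{\frac2c\big(1-e^{-c^2/2}\big)-o(1)\Big\}.$$

At $c=8/5$ the constant exceeds $0.902$. □

PROOF OF LEMMA 5.2. For $\eta\le1/2$, let $\tau_\eta$ be the linear rule (2.2) with $\theta=m-\epsilon/2$ and $\ell=2\sigma^2\epsilon^{-1}\log(1/\eta)$. By Lemma 5.1,

$$P_u\{\tau_\eta<\infty\}\le\eta\quad(u\ge m-\epsilon/4),\qquad E_u\tau_\eta\le M_1\log(1/\eta)\quad(u\le m-\epsilon),$$

where $M_1$ depends only on $(\sigma,\epsilon)$. Taking $\eta=\min(\delta,1/2)$ and truncating at $n$ proves the first bound.

Now let $\tau\in\mathcal T_n(m,\delta)$ and $n_0=\lceil1/\eta\rceil$. We define a new rule $\tau'$ as follows.

- With probability $\eta^{1/3}$, use $\tau_\eta$ from the start.
- Otherwise follow $\tau$, and stop with it if $\tau<n_0$. If $\tau\ge n_0$, apply $\tau_\eta$ to the rewards after the $n_0$th.
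- In all cases, truncate at $n$.

Let $u\ge m-\eta$, with $\eta\le\epsilon/4$. By Pinsker's inequality, the laws of $n_0$ rewards with means $u$ and $\max(u,m)$ differ in total variation by at most $\sqrt\eta/\sigma$. Hence

$$P_u\{\tau'<n\}\le(1-\eta^{1/3})\delta+\sqrt\eta/\sigma+\eta\le\delta-\eta$$

once $\eta$ is small enough. Thus $\tau'\in\mathcal T_n(m-\eta,\delta-\eta)$.

For $u\le m-\epsilon$, Markov's inequality gives $P_u\{\tau\ge n_0\}\le\eta E_u\tau$. For the remaining $u$ we use $\tau'\le n$. It follows that

$$c(\tau',G)\le c(\tau,G)+\{\eta^{1/3}+\eta\,c(\tau,G)\}M_1\log(1/\eta)+b.$$

Taking the infimum over $\tau$ and using the first bound gives (5.3). □

PROOF OF PROPOSITION 5.1. Given a single stream of rewards, simulate the procedure as follows. Assign the stream to a uniformly chosen arm $I$. Generate the means of the other arms from $G$, and simulate their rewards.

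Set $\tau=N_I$ if the procedure stops with $N_I<n$ and $\hat A\ne I$, and set $\tau=n$ otherwise. For $s<n$, the event $\{\tau\le s\}$ is determined by the first $s$ rewards of the stream and the auxiliary randomness. Thus $\tau$ is a rule.

If the stream has mean $u>g+\epsilon$, then $I$ is the only $\epsilon$-good arm. Correctness gives $P_u\{\tau<n\}\le\delta$. This bound extends to $u=g+\epsilon$ by continuity, so $\tau\in\mathcal T_n(g+\epsilon,\delta)$.

If the mean of the stream is drawn from $G$, all $K$ means are i.i.d. and $I$ is independent of the run. Then $EN_I=E_GN/K$ and $P\{\hat A=I\}=1/K$. Since $\tau\le N_I+nI\{\hat A=I\}$, we conclude that

$$C_n(G,g+\epsilon,\delta)\le c(\tau,G)\le\frac{E_GN}K+\frac nK.\qquad\square$$

PROOF OF THEOREM 3.5. Let $\Omega$ be the event on which both of the following hold:

- each $Y_j$ is within $\eta/8$ of the mean of its arm;
- for each arm, the average of its first $n$ new rewards, whether observed or not, is within $\eta/4$ of its mean.

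Since $n\eta^2\ge K^{1/30}$, normal tail bounds give $P(\Omega^c)\le\exp(-K^{1/40})$ for large $K$, uniformly in $\mu\in\mathbb R^K$.

*Correctness.* On $\Omega$, the selected arm is within $\eta/2$ of the best arm that received $n$ new pulls. We condition on the pilot sample and consider two cases.

If $\mu^*\ge\hat m$, arm $*$ is dropped with probability at most $\delta-\eta$. If it is not dropped, then $r\le\eta/2\le\epsilon$ on $\Omega$.

If $\mu^*<\hat m$, then on $\Omega$ the pilot leader has mean at least

$$\hat m-\epsilon+5\eta/8>\mu^*-\epsilon+\eta/2,$$

so that $r\le\epsilon$. The total error probability is at most $\delta-\eta+P(\Omega^c)\le\delta$.

*Cost.* Let $\mu\in[0,1]^K$. By (2.1),

$$E_\mu\hat N\le J^2+n+K\,Ec(\hat\tau,G_\mu),\qquad J^2+n=o(K).$$

For any rule $\tau\le n$, Pinsker's inequality shows that $u\mapsto E_u\tau$ is Lipschitz with constant $n^{3/2}/\sigma$. Let $w$ be the $L_1$ Wasserstein distance between $\hat G$ and $G_\mu$. Then $|c(\tau,\hat G)-c(\tau,G_\mu)|\le n^{3/2}w/\sigma$ for all such rules, and the choice of $\hat\tau$ gives

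$$c(\hat\tau,G_\mu)\le C_n(G_\mu,\hat m,\delta-\eta)+\eta+2n^{3/2}w/\sigma.\tag{A.5}$$

Rounding, reward noise and the sampling of arms contribute at most $1/K$, $\sigma/\sqrt J$ and $1/(2\sqrt J)$ to $Ew$, respectively. Hence $n^{3/2}Ew=O(K^{-1/20})$.

The pilot sample contains an arm with mean at least $q_\mu$, except with probability at most $(1-K^{-1/5})^J\le\exp(-K^{1/5})$. When it does and $\Omega$ holds, $\hat m\ge q_\mu+\epsilon-\eta$. Since $C_n\le n$, the exceptional events contribute $o(1)$. Thus (A.5) gives

$$E_\mu\hat N/K\le C_n(G_\mu,q_\mu+\epsilon-\eta,\delta-\eta)+o(1).$$

Finally we apply (5.3) with $m=q_\mu+\epsilon$, for which $b\le nK^{-1/5}\to0$. All the bounds are uniform in $\mu$, which proves (3.4). □

PROOF OF THEOREM 3.6. (i) Proposition 5.1 with $n=\lceil K^{1/10}\rceil$ gives $\liminf_K(\inf E_GN)/K\ge C(G)$.

For the upper bound fix a small $a>0$. Since $G([g-a,g])>0$, the probability that $q_\mu<g-a$ is exponentially small in $K$. We use in turn (3.4), the concavity of $C_n$ together with $E_GG_\mu=G$, and (5.3) with $b=0$:

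$$\begin{aligned}E_G\hat N/K&\le E_GC_n(G_\mu,g+\epsilon-a,\delta)+o(1)\\&\le C_n(G,g+\epsilon-a,\delta)+o(1)\\&\le C(G)+Ma^{1/4}+o(1).\end{aligned}$$

Let $a\downarrow0$. Since GEB is itself correct, both limits equal $C(G)$.

(ii) Given $\mu\in[0,1]^K$, let $G'$ be the empirical distribution of the numbers $\min(\mu_i,q_\mu)$. Its largest support point is $q_\mu$. It is obtained from $G_\mu$ by moving mass at most $K^{-1/5}$. For any correct procedure, Proposition 5.1 therefore gives

$$\begin{aligned}C_n(G_\mu,q_\mu+\epsilon,\delta)&\le C_n(G',q_\mu+\epsilon,\delta)+nK^{-1/5}\\&\le\frac1K\sup_{\mu'\in[0,1]^K}E_{\mu'}N+\frac nK+nK^{-1/5}.\end{aligned}$$

The last two terms tend to zero, and (3.4) completes the proof. □
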